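\documentclass[aps,pra,notitlepage,nofootinbib,11pt]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb,braket}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\Udis}{U_{dis}}

\begin{document}
\title{Disentangling the Generalized Double Semion Model\\ without Refining the Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fidkowski, Haah, Hastings, and Tantivasadakarn showed that the dual of the
generalized double semion model is stably equivalent to a stack of group
cohomology models supported on Stiefel-Whitney cycles.
We give a short proof of their theorem, with and without time reversal symmetry.
A single parity count shows that, on any triangulation, the disentangler is
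exactly equal to a product of cohomology circuits.
No entanglement renormalization is needed, and ancillas are used only to write
the product as a tensor product.
\end{abstract}

\maketitle

\section{Introduction}

The most direct way to show that two gapped lattice models belong to one phase
is to connect them by a local circuit of constant depth.
The generalized double semion (GDS) model of Freedman and Hastings~\cite{GDS}
can be analyzed in this way in every space dimension $d$.
They related it to the toric code for odd $d$, and Debray~\cite{Debray} found
its low-energy field theory, in which a $\ZZ_2$ gauge field couples to
Stiefel-Whitney classes.
Fidkowski, Haah, Hastings, and Tantivasadakarn~\cite{FHHT} then located these
classes on the lattice.
Roughly, their theorem says that the ungauged, or dual, GDS model consists of
one cohomology model in each dimension $k\le d$, placed on a cycle
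Poincar\'e dual to $w_{d-k}$.

The proof in Ref.~\cite{FHHT} compares the two sides only on a barycentric
subdivision, where unwanted gates cancel by a count over links.
To get there, it adds qubits, breaks the subdivision into two kinds of local
moves, and builds symmetric renormalization circuits for those moves,
once for the GDS state and once for cohomology states.

Here we show that this stage can be omitted.
We color each simplex by the spin of its first vertex and count descending
sequences of simplices whose colors alternate.
A short induction then gives an exact operator identity on the original qubits
(Lemma~\ref{lem:main}).
The identity holds on every simplicial complex, and it replaces both the
renormalization and the count over links.
All the symmetric gates that we need afterwards come from one boundary rule.

Apart from elementary homology we use one result without proof, Whitney's
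classical description of Stiefel-Whitney classes~\cite{Whitney,HT}.
Ref.~\cite{FHHT} imports it as well.
It involves no spins or circuits, and serves only to name the homology classes
of our cycles.
These cycles turn out to be the ones of Goldstein and Turner~\cite{GT}, to whom
the idea of using a vertex ordering to avoid subdivision is due.
A remark in Ref.~\cite{FHHT} anticipated that their formula should appear;
we obtain it as a by-product.
The closest later work that we know is an appendix of Chen and
Tata~\cite{ChenTata}, which derives Debray's spacetime action at the level of
cochains.
Our identity can be viewed as a counterpart for circuits, and does not rely on
that derivation.

The paper is organized as follows.
Sections~\ref{sec:model} and~\ref{sec:cohomology} define the two kinds of
circuits, and Section~\ref{sec:identity} proves the identity between them.
In Section~\ref{sec:manifold} we specialize to manifolds and deduce the two
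main results of Ref.~\cite{FHHT}, as Corollaries~\ref{cor:TR}
and~\ref{cor:noTR}.

\section{The GDS Dual}
\label{sec:model}

\subsection{Disentangling Circuit}

Let $L$ be a finite simplicial complex of dimension $d$, with a qubit on every
vertex.
A basis state assigns a spin $x_v\in\{0,1\}$ to each vertex $v$, where $1$
stands for $\downarrow$.
We identify functions of $x$ with diagonal operators.
The {\bf GDS dual disentangler}~\cite{FHHT} applies the multiply controlled
gate $C^kZ$ to each $k$-simplex, for all $k$. Thus
\begin{align}
\Udis=(-1)^{N},\qquad
N(x)=\#\{\text{simplices of $L$ all of whose vertices have spin $1$}\}.
\end{align}
Simplices are nonempty unless we say otherwise.
On a manifold, $\Udis\ket{+\cdots+}$ is the ground state of the GDS dual, and
gauging the global spin flip returns the GDS model.

\subsection{$G$-Equivalence and Stabilization}

The symmetry group $G$ is either $\ZZ_2$, generated by the flip $x\mapsto 1-x$
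of all spins, or $\ZZ_2\times\ZZ_2^T$, which also contains complex conjugation.
A diagonal gate is $\ZZ_2$-symmetric if the flip leaves it unchanged, and
$\ZZ_2\times\ZZ_2^T$-symmetric if in addition it is real.

As in Ref.~\cite{FHHT}, we call $U$ and $V$ {\bf $G$-circuit equivalent} when
$U^\dagger V$ is a circuit of $G$-symmetric gates with bounded depth and range.
They are {\bf stably $G$-equivalent} when this holds after tensoring with the
identity on extra qubits.
The bounds may depend on $d$ and on the largest number $R$ of simplices that
contain one vertex, but not on the size of $L$.

Each of our gates will be diagonal and supported on one simplex, and this makes
the bounds automatic.
Once gates on the same simplex are merged, each overlaps fewer than $(d+1)R$
others, so they fit into $(d+1)R$ layers.

\section{Cohomology Models}
\label{sec:cohomology}

Fix any branching structure on $L$, that is, an order on the vertices of each
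simplex that is inherited by its faces.
We write simplices as $(v_0,\ldots,v_k)$ in this order.

\begin{definition}[Cochain circuit]
For a sequence of vertices $s=(v_0,\ldots,v_k)$, let $a(s)$ be the function of
$x$ that equals $1$ if the spins along $s$ read $1,0,1,0,\ldots$ and equals $0$
otherwise.
Define $\bar a(s)$ likewise with the pattern $0,1,0,1,\ldots$, and extend both
linearly to integral chains.
The {\bf cochain circuit} on a $k$-chain $C$ is
\begin{align}
V(C)=(-1)^{a(C)}.
\end{align}
\end{definition}

This is the circuit that Ref.~\cite{FHHT}, following Ref.~\cite{CGLW},
associates with the cocycle $\omega_k$ of $\ZZ_2=\{e,X\}$.
Indeed, the gate $\exp[2\pi i\,\omega_k(e,g_0,\ldots,g_k)]$ used there is $-1$
when $(g_0,g_1,\ldots)=(X,e,X,\ldots)$ and $+1$ otherwise.
Note that $V(C)$ depends only on $C\bmod 2$.
Note also that the flip exchanges $a$ and $\bar a$, so any function of
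$a(s)+\bar a(s)$ is $\ZZ_2$-symmetric.

The two lemmas of this section are not new.
The first is an integral form of the cocycle condition, and the second follows
the homology and prism arguments of Ref.~\cite{FHHT}.

\begin{lemma}[Boundary rule]\label{lem:boundary}
For every integral $k$-chain $B$ with $k\ge1$,
\begin{align}
a(\partial B)=\bar a(B)+(-1)^k a(B).
\end{align}
\end{lemma}
\begin{proof}
We may take $B=(v_0,\ldots,v_k)$, so that
$a(\partial B)=\sum_j(-1)^j a(v_0,\ldots,\hat v_j,\ldots,v_k)$.
Suppose two consecutive spins agree.
The two terms that delete one of them cancel, and the remaining terms vanish,
as does the right side.
Suppose instead that the spins alternate.
If the first spin is $0$, only $j=0$ contributes, giving $1$.
If it is $1$, only $j=k$ contributes, giving $(-1)^k$.
\end{proof}

\begin{lemma}[Moving and unstacking cycles]\label{lem:move}
Let $G$ be either symmetry group.
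\begin{enumerate}
\item[(i)] If $C$ and $C'$ are homologous mod $2$ cycles, then $V(C)$ and
$V(C')$ are $G$-circuit equivalent.
\item[(ii)] For mod $2$ cycles $C_0,\ldots,C_m$ of any dimensions, with
$m\le d$, the product $V(C_0)\cdots V(C_m)$ is stably $G$-equivalent to
$V(C_0)\otimes\cdots\otimes V(C_m)$ on $m+1$ copies of $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $C+C'=\partial B \bmod 2$, where $B$ is a sum of distinct simplices.
By Lemma~\ref{lem:boundary},
$V(C)^\dagger V(C')=\prod_{s\in B}(-1)^{a(s)+\bar a(s)}$.
Each factor is real and flip invariant.

(ii) The standard triangulation of $L\times[0,m]$ consists of the ordered
simplices
\[
\big((v_0,j),\ldots,(v_i,j),(v_i,j+1),\ldots,(v_k,j+1)\big),
\qquad (v_0,\ldots,v_k)\in L,
\]
and their faces.
Its vertices are those of $m+1$ copies of $L$, and each lies in a number of
simplices bounded in terms of $d$ and $R$.
In this complex $C_j\times\{0\}$ is homologous to $C_j\times\{j\}$, so we may
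apply (i) for each $j$.
\end{proof}

\section{The Disentangler as a Product of Cochain Circuits}
\label{sec:identity}

A {\bf $k$-flag} is a sequence $\sigma_0>\cdots>\sigma_k$ of simplices of $L$,
each a proper face of the one before.
Flags are the simplices of the barycentric subdivision $L'$.
For us they only index a sum, and no qubits are added.
Let $\pi\sigma$ be the first vertex of $\sigma$, let
$\epsilon(\sigma)=(-1)^{\dim\sigma}$, and define a $k$-chain of $L$ by
\begin{align}\label{eq:W}
W_k=\sum_{\sigma_0>\cdots>\sigma_k}
\epsilon(\sigma_0)\cdots\epsilon(\sigma_k)\,(\pi\sigma_0,\ldots,\pi\sigma_k).
\end{align}
We have $\pi\sigma_0\le\cdots\le\pi\sigma_k$ within $\sigma_0$.
Hence a term is either a correctly ordered $k$-simplex, or it has two equal
consecutive vertices.
A term of the second kind is zero as a chain, and $a$ vanishes on it too.
The signs in Eq.~\eqref{eq:W} will matter only when time reversal is dropped.

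\begin{lemma}[Exact factorization]\label{lem:main}
On any finite $d$-dimensional simplicial complex,
\begin{align}
\Udis=V(W_0)\,V(W_1)\cdots V(W_d).
\end{align}
\end{lemma}
\begin{proof}
Fix $x$, and give each simplex $\sigma$ the color $x_{\pi\sigma}$.
Call a simplex \emph{uniform} if all its spins agree.
Let $n(\sigma)$ be the number of flags, of any length, that start at $\sigma$
and alternate in color.
By the definitions of $a$ and $W_k$,
\begin{align}\label{eq:count}
\sum_{k=0}^d a(W_k)\equiv\sum_{\sigma\text{ of color }1}n(\sigma)\pmod 2 .
\end{align}

We show by induction on dimension that $n(\sigma)$ is odd exactly when $\sigma$
is uniform.
Let $m$ be the number of vertices of $\sigma$ whose spin is opposite to the
color of $\sigma$.
The uniform faces of the opposite color are the $2^m-1$ nonempty sets of these
vertices.
An alternating flag either stops at $\sigma$ or continues to a face of the
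opposite color, so
\begin{align}
n(\sigma)=1+\sum_{\substack{\tau<\sigma\\ \text{of opposite color}}}n(\tau)
\equiv 1+(2^m-1)=2^m\pmod 2 .
\end{align}
This is odd exactly when $m=0$, as claimed.
(For a vertex the sum is empty, which starts the induction.)

The right side of Eq.~\eqref{eq:count} therefore has the parity of the number
of uniform simplices of color $1$, and that number is $N(x)$.
\end{proof}

\section{GDS on a Combinatorial Manifold}
\label{sec:manifold}

From now on $L$ is a closed combinatorial $d$-manifold, not necessarily
orientable.
The link of a $j$-simplex is then a sphere of dimension $d-j-1$, which is empty
if $j=d$.

\subsection{Identifying the Cycles}

The next formula is that of Halperin and Toledo~\cite{HT}, adapted to
descending flags and carried to $L$. We include its proof.

\begin{lemma}\label{lem:dW}
For $1\le k\le d$ we have
$\partial W_k=\big[(-1)^d+(-1)^k\big]W_{k-1}$.
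In particular, each $W_k$ is a cycle mod $2$.
\end{lemma}
\begin{proof}
Adjoin the empty simplex, with $\epsilon(\emptyset)=-1$, and a formal element
$\top$ above all simplices, with $\epsilon(\top)=(-1)^{d+1}$.
For every pair $\rho>\tau$ other than $\top>\emptyset$,
\begin{align}
\sum_{\rho>\sigma>\tau}\epsilon(\sigma)=-\epsilon(\rho)-\epsilon(\tau).
\end{align}
If $\rho$ is a simplex, this says that $\rho\setminus\tau$ has equally many
even and odd subsets.
If $\rho=\top$, the sum is $-\epsilon(\tau)$ times the Euler characteristic of
the link of $\tau$, which is $1+\epsilon(\top)\epsilon(\tau)$.

Now collect the terms of $\partial W_k$ according to the flag
$\tau_1>\cdots>\tau_k$ that remains after a deletion, and set $\tau_0=\top$ and
$\tau_{k+1}=\emptyset$.
A simplex deleted from between $\tau_j$ and $\tau_{j+1}$ comes with the sign
$(-1)^j$.
We thus obtain the corresponding term of $W_{k-1}$, multiplied by
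\[
-\sum_{j=0}^k(-1)^j\big[\epsilon(\tau_j)+\epsilon(\tau_{j+1})\big]
=-\epsilon(\top)-(-1)^k\epsilon(\emptyset)=(-1)^d+(-1)^k. \qedhere
\]
\end{proof}

The $k$th {\bf Stiefel-Whitney homology class} is the Poincar\'e dual of
$w_{d-k}$.
Whitney's theorem states that it is represented by the mod $2$ sum of all
$k$-simplices of $L'$.\footnote{See Refs.~\cite{Whitney,HT} for smooth
manifolds, and Ref.~\cite{Veljan} for mod $2$ homology manifolds, which include
all combinatorial manifolds.}
By Eq.~\eqref{eq:W}, $W_k\bmod 2$ is the image of this sum under the simplicial
map $\pi:L'\to L$.
This map sends each simplex of $L$ into itself, so it is homotopic to the
identity along straight lines.
Hence \emph{$W_k\bmod 2$ represents the $k$th Stiefel-Whitney homology class.}

In both corollaries below, $C_k$ is an arbitrary mod $2$ cycle of $L$ in that
class, and $V_k=V(C_k)$.
By Lemma~\ref{lem:move}(i), $V_k$ is $G$-circuit equivalent to $V(W_k)$ for
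either group $G$.

\subsection{With Time Reversal Symmetry}

\begin{corollary}\label{cor:TR}
For $G=\ZZ_2\times\ZZ_2^T$, the unitaries $\Udis$ and $V_0V_1\cdots V_d$ are
$G$-circuit equivalent.
Both are stably $G$-equivalent to $V_0\otimes V_1\otimes\cdots\otimes V_d$ on
$d+1$ copies of $L$.
\end{corollary}
\begin{proof}
Replace each $V(W_k)$ in Lemma~\ref{lem:main} by $V_k$.
Then apply Lemma~\ref{lem:move}(ii).
\end{proof}

\begin{remark}
The cycles can be made explicit, although the proofs do not need this.
Let $s=(v_0,\ldots,v_k)$ be a face of a simplex $t$ with $\pi t=v_0$.
Let $b_j$ count the vertices of $t$ strictly between $v_j$ and $v_{j+1}$, or
after $v_k$ if $j=k$.
To specify a flag that starts at $t$ and maps to $s$, we choose for each such
vertex the last of $\sigma_0,\ldots,\sigma_j$ that contains it.
There are thus $\prod_j(j+1)^{b_j}$ such flags.
So the coefficient of $s$ in $W_k$ has the parity of the number of these $t$
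for which $b_j=0$ for all odd $j$.
This is the formula of Goldstein and Turner~\cite{GT}.
\end{remark}

\subsection{Without Time Reversal Symmetry}

Complex gates are now allowed.
As in Refs.~\cite{GDS,FHHT}, powers of $i$ suffice.

\begin{corollary}\label{cor:noTR}
Take $G=\ZZ_2$.
For odd $d$, the unitary $\Udis$ is $G$-circuit equivalent to the identity.
For even $d$, it is $G$-circuit equivalent to $V_0V_2\cdots V_d$, and both are
stably $G$-equivalent to $V_0\otimes V_2\otimes\cdots\otimes V_d$ on
$\frac d2+1$ copies of $L$.
\end{corollary}
\begin{proof}
For odd $k\le d$ let $S_k=i^{\,a(W_k)+\bar a(W_k)}$.
This is a product of flip invariant gates, one on each $k$-simplex.
Lemmas~\ref{lem:boundary} and~\ref{lem:dW} give
\begin{align}
S_k=i^{\,2a(W_k)+a(\partial W_k)}=
\begin{cases}
V(W_k)\,V(W_{k-1}) & d\text{ odd},\\
V(W_k) & d\text{ even}.
\end{cases}
\end{align}
By Lemma~\ref{lem:main}, therefore,
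\begin{align}
\Udis=
\begin{cases}
S_1S_3\cdots S_d & d\text{ odd},\\
S_1S_3\cdots S_{d-1}\;V(W_0)V(W_2)\cdots V(W_d) & d\text{ even}.
\end{cases}
\end{align}
This settles odd $d$.
For even $d$, replace each remaining $V(W_k)$ by $V_k$ and apply
Lemma~\ref{lem:move}(ii).
\end{proof}

\end{document}
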